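\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sm}[1]{\mathcal{S}(#1)}
\newcommand{\se}[2][]{\mathcal{E}_{#1}(\mathcal{S}(#2))}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\QEDB}{\hfill\ensuremath{\square}}

\title{\bf A One-Row Proof of Haemers' Conjecture\\ on the Seidel Energy of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Seidel energy of a graph is the trace of the matrix absolute value $|A|$ of
its Seidel matrix $A$. Haemers conjectured, and Akbari, Einollahzadeh, Karkhaneei
and Nematollahi proved, that for a graph of order $n$ this energy is at least
$2n-2$. Equality holds only for $K_n$, up to switching and complementation. We
obtain the bound by computing the length of a single row of $|A|$, the one with
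the smallest diagonal entry. The same computation gives the case of equality.
\end{abstract}

\section{Introduction and Terminology}

Let $G$ be a finite simple graph with vertices $v_1,\ldots,v_n$. We write
$\overline{G}$ for its complement, $K_n$ for the complete graph, and $I$ and $J$
for the identity and all-ones matrices.

The \textit{Seidel matrix} $\sm{G}=[a_{ij}]$ has $a_{ii}=0$, and for $i\neq j$ it
has $a_{ij}=-1$ if $v_iv_j$ is an edge and $a_{ij}=1$ if not. If its eigenvalues
are $\lambda_1,\ldots,\lambda_n$, then $\se[p]{G}=\sum_k|\lambda_k|^p$ is the
\textit{$p$-Seidel energy} of $G$, and $\se{G}=\se[1]{G}$ is the \textit{Seidel
energy}. A \textit{Seidel switching} replaces $\sm{G}$ by $D\sm{G}D$, where $D$ is
diagonal with diagonal entries $\pm1$, and complementation replaces $\sm{G}$ by
$-\sm{G}$. Graphs related by these operations are called \textit{SC-equivalent},
and they have equal $p$-Seidel energies. The matrix $\sm{K_n}=I-J$ has the
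eigenvalue $1-n$ once and the eigenvalue $1$ another $n-1$ times, so
$\se{K_n}=2n-2$.

In 2012, Haemers \cite{Ham} asked whether this is the least possible value.
\vskip 2mm
\noindent\textbf{Conjecture.} No graph of order $n$ has Seidel energy less than
$2n-2$.
\vskip 2mm
After partial results in \cite{gho,gre,Ham,obu}, the conjecture was settled by
Akbari, Einollahzadeh, Karkhaneei and Nematollahi \cite{AEKN} in the following
form, of which we give a simpler proof.

\begin{theorem}\label{main}
If $G$ is a graph of order $n$, then $\se{G}\geq 2n-2$, with equality if and only
if $G$ is SC-equivalent to $K_n$.
\end{theorem}

The proof in \cite{AEKN} combines an integral formula for the energy, the
Cauchy--Binet theorem, a count of nonzero minors and a computer search.
Einollahzadeh \cite{ein} later bounded the energy of every real symmetric matrix
with zero diagonal, starting from the fact that its positive and negative parts
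have the same diagonal. He sums a normalized inequality over all $n^2$ entries,
and then applies the Schur product theorem and the Cauchy--Schwarz inequality. The
equality cases are left open there. A short proof of the conjecture was also
published by Einollahzadeh and Nematollahi \cite{EN}; its text was not available
to us, so we make no line-by-line comparison with it.

The argument closest to ours is that of Kumar and Pragada \cite{KP} on energy and
independence number. Samanta, Deepshikha and Das \cite{SDD} extended it to signed
graphs, and for signed complete graphs their result is Haemers' bound. Both
Lemma~\ref{pair} below and the use of the identity $|A|^2=A^2$ occur in these two
papers. There the identity is divided in each row by the diagonal entry of $|A|$,
the results are summed over all rows, and the terms are regrouped by edges and
estimated by the AM--GM inequality. Equality is treated in \cite{moj,SDD} as part
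of a classification of all extremal graphs. The relation $|b_{ij}|=b_{ii}-1$ and
the Gram vectors used below also appear in that work.

Our contribution is the observation that one row is enough, provided that its
diagonal entry is the smallest. (Looking at a smallest coordinate is a familiar
device in Perron--Frobenius theory.) This removes the weights, the summation over
rows, and the inequalities needed to estimate that sum. It also shows at once that
the diagonal is constant in the case of equality, after which a few lines identify
the graph.

\section{Main Theorem}

Fix a graph $G$ of order $n\geq2$; for $n=1$ there is nothing to prove. Write
$A=\sm{G}=\sum_k\lambda_ku_ku_k^{T}$ with $u_1,\ldots,u_n$ real and orthonormal,
and put
\[
B=[b_{ij}]=|A|=\sum_k|\lambda_k|\,u_ku_k^{T}.
\]
Then $\tr B=\se{G}$ and $B^2=A^2$. The matrices $B\pm A$ have the nonnegative
eigenvalues $|\lambda_k|\pm\lambda_k$, so they are Gram matrices. That is, there
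are real vectors $x_1,\ldots,x_n$ and $y_1,\ldots,y_n$ with
\[
\langle x_i,x_j\rangle=b_{ij}+a_{ij},\qquad
\langle y_i,y_j\rangle=b_{ij}-a_{ij}.
\]
Since $a_{ii}=0$, we have $\|x_i\|^2=\|y_i\|^2=b_{ii}$.

\begin{lemma}[\cite{KP,SDD}]\label{pair}
If $i\neq j$, then $|b_{ij}|+1\leq\sqrt{b_{ii}b_{jj}}$. In particular, every
$b_{ii}$ is positive. If equality holds, then $x_i$ is parallel to $x_j$ or $y_i$
is parallel to $y_j$.
\end{lemma}

\begin{proof}
As $a_{ij}=\pm1$, one of $|\langle x_i,x_j\rangle|$ and $|\langle y_i,y_j\rangle|$
equals $|b_{ij}|+1$. Apply the Cauchy--Schwarz inequality to it.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $m=b_{ii}>0$ be a smallest diagonal entry of $B$. For each $j\neq i$,
Lemma~\ref{pair} and $\sqrt{mb_{jj}}\geq m$ give
\begin{equation}\label{entry}
b_{ij}^2\;\leq\;\Bigl(\sqrt{mb_{jj}}-1\Bigr)^2\;\leq\;mb_{jj}-2m+1 .
\end{equation}
Since $B^2=A^2$, the $i$-th rows of $A$ and $B$ have the same length. Therefore
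\begin{equation}\label{row}
n-1\;=\;m^2+\sum_{j\neq i}b_{ij}^2\;\leq\;m\tr B-2m(n-1)+(n-1),
\end{equation}
which says that $\se{G}=\tr B\geq 2n-2$.

Suppose that $\tr B=2n-2$. Then both inequalities in \eqref{entry} are equalities
for all $j\neq i$. By the second, all diagonal entries of $B$ equal $m$. Any index
may therefore serve as $i$, and the first gives $|b_{ij}|=m-1$ for all $i\neq j$.
By Lemma~\ref{pair}, every pair $i,j$ satisfies $x_i=\pm x_j$ or $y_i=\pm y_j$.

It follows that the $x_k$ all agree up to sign, or the $y_k$ do. Indeed, if
$x_i\neq\pm x_j$, then $y_i=\pm y_j$. Moreover, no $x_k$ agrees up to sign with
both $x_i$ and $x_j$, so every $y_k$ is $\pm y_i$. Passing to $\overline{G}$
interchanges the two families, so we may assume that $y_k=d_ky_1$ with $d_k=\pm1$
for all $k$. For $j\neq k$ we get
\[
a_{jk}=b_{jk}-m\,d_jd_k ,
\]
and since $|b_{jk}|<m$, the sign of $a_{jk}$ is $-d_jd_k$. Thus $A=D(I-J)D$ with
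$D=\operatorname{diag}(d_1,\ldots,d_n)$, and $G$ is SC-equivalent to $K_n$.
Conversely, every such graph has Seidel energy $\se{K_n}=2n-2$. \QEDB

\vskip 2mm
A separate result of \cite{AEKN}, not needed for Theorem~\ref{main}, states that
$\se[p]{G}>(n-1)^p+n-2$ for $0<p<2$. We do not treat $p<1$. For $1\leq p<2$,
Theorem~\ref{main} yields the sharp bound, which Ghorbani \cite{gho} obtained
under the assumption $|\det\sm{G}|\geq n-1$.

\begin{corollary}
If $G$ has order $n$ and $1\leq p<2$, then $\se[p]{G}\geq(n-1)^p+n-1$, with
equality if and only if $G$ is SC-equivalent to $K_n$.
\end{corollary}

\begin{proof}
The cases $n\leq2$ are immediate, so let $n\geq3$. Let
$q(t)=\alpha+\beta t+\gamma t^2$ interpolate $f(t)=t^p$ at the nodes $1,1,n-1$.
For $0<t\leq n-1$ there is $\xi>0$ with
\[
f(t)-q(t)=\tfrac16f'''(\xi)(t-1)^2(t-n+1)\geq0 ,
\]
and by continuity $f(0)\geq q(0)$. Also $2\gamma=f''(\eta)\leq p(p-1)$ for some
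$\eta\geq1$, so $\beta=f'(1)-2\gamma\geq p(2-p)>0$. Since $|\lambda_k|\leq n-1$
and $\sum_k\lambda_k^2=n(n-1)$, we obtain
\[
\se[p]{G}\geq\sum_kq(|\lambda_k|)=q(n-1)+(n-1)q(1)+\beta\bigl(\se{G}-2n+2\bigr).
\]
The first two terms on the right add up to $(n-1)^p+n-1=\se[p]{K_n}$, and
Theorem~\ref{main} completes the proof.
\end{proof}

\end{document}
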